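# Sharp area growth of constant mean curvature graphs in $\mathbb E(\kappa,\tau)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manzano and Nelli proved the bound $Re^{R\sqrt{-\kappa}}$ for the extrinsic area growth of minimal graphs in $\mathbb E(\kappa,\tau)$, $\kappa<0$. Under the same hypotheses we obtain $\sqrt R\,e^{R\sqrt{-\kappa}}$ and show that this rate is optimal. For complete graphs of subcritical constant mean curvature we obtain the optimal intrinsic rate. In Heisenberg space we prove the conjecture that every entire minimal graph has exactly cubic intrinsic area growth. The leading coefficient is $\tau/3$ times the perimeter of the projected Gauss image.

## 1. Introduction

Let $\kappa\le0$ and $\tau\ge0$. As in [MN], $\mathbb E(\kappa,\tau)$ is $\mathbb M^2(\kappa)\times\mathbb R$ with the metric $g_{\mathbb M}+(dz+\omega)^2$, where
$$g_{\mathbb M}=\lambda^2|dx|^2,\qquad \omega=\tau\lambda\,(x_2\,dx_1-x_1\,dx_2),\qquad \lambda=(1+\tfrac\kappa4|x|^2)^{-1}.$$
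Let $Z$ be the vector field on $\mathbb M^2(\kappa)$ dual to $\omega$. For the graph $\Sigma$ of a function $u$ on a domain $\Omega$, put
$$G=\nabla u+Z,\qquad W=\sqrt{1+|G|^2}.$$
The induced metric is $g=g_{\mathbb M}+\langle G,\cdot\rangle^2$ and the area element is $W$. The graph is minimal if and only if $\operatorname{div}(G/W)=0$.

We write $B_R$ and $D_R$ for the metric balls about the origin in $\mathbb E(\kappa,\tau)$ and $\mathbb M^2(\kappa)$, and $B^\Sigma_R$ for an intrinsic ball of $\Sigma$. For $\tau>0$, $\mathrm{Nil}_3(\tau)=\mathbb E(0,\tau)$ is Heisenberg space.

### Previous results

The main theorem of Manzano and Nelli [MN, Theorem 1] concerns minimal graphs over domains with piecewise regular boundary that satisfy one of the following conditions:

* **(i)** $u$ extends continuously by zero to $\partial\Omega$;
* **(ii)** $\operatorname{length}\partial(\Omega\cap D_R)=O(\operatorname{length}\partial D_R)$.

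It states that $\operatorname{area}(\Sigma\cap B_R)$ is $O(R^2)$ in $\mathbb R^3$, $O(R^3)$ in $\mathrm{Nil}_3(\tau)$, and $O(Re^{R\sqrt{-\kappa}})$ if $\kappa<0$. The first two orders are attained by $u=0$.

For complete graphs of constant mean curvature $H$, they deduce that $\operatorname{area}B_R^\Sigma$ is $O(R^3)$ if $4H^2+\kappa=0$, and $O(Re^{R\sqrt{-\kappa-4H^2}})$ if $4H^2+\kappa<0$ [MN, Theorem 2]. I know of no later improvement of either exponential bound.

For entire minimal graphs in $\mathrm{Nil}_3(\tau)$, the best results are due to Manzano. In [Ma1] he showed that they have negative curvature, and hence at least quadratic intrinsic area growth. In [Ma2] (November 2026) he proved that $W=O(|x|)$ and $u=O(|x|^2)$, that the extrinsic and cylindrical area growths have order exactly $R^3$, and that the intrinsic growth is faster than quadratic. The conjecture that the intrinsic growth is exactly cubic is recorded there as open.

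### New results

**Theorem A.** *Let $\kappa<0$ and $\tau\geq0$.*

1. *Every minimal graph over a domain with piecewise regular boundary satisfying (i) or (ii) has*
$$\operatorname{area}(\Sigma\cap B_R)=O\big(\sqrt R\,e^{R\sqrt{-\kappa}}\big).$$
2. *This rate is optimal. If $F>0$ and $\liminf_{R\to\infty}F(R)/(\sqrt R\,e^{R\sqrt{-\kappa}})=0$, then some entire minimal graph satisfies*
$$\limsup_{R\to\infty}\frac{\operatorname{area}(\Sigma\cap B_R)}{F(R)}=\infty .$$
*So does some minimal graph over a half-plane with zero boundary values.*

**Theorem B.** *Let $4H^2+\kappa<0$. There is $C=C(\kappa,\tau,H)$ such that every intrinsic ball of every complete graph of constant mean curvature $H$ satisfies*
$$\operatorname{area}B^\Sigma_R\le C\,e^{R\sqrt{-\kappa-4H^2}}.$$
*This order is attained for every such $(\kappa,\tau,H)$. Moreover, such a graph has finite total curvature, $\int_\Sigma|K|<\infty$, if and only if it is an ideal Scherk graph.*

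The "only if" part confirms an expectation stated in [Ma2, §1].

Now let $\Sigma$ be an entire minimal graph in $\mathrm{Nil}_3(\tau)$, and let $J$ be the rotation by $\pi/2$. Let $\mathcal G$ be the closure of the image of $JG/W$. Up to a rotation, this is the closure of the horizontal projection of the left-invariant Gauss image.

The set $\mathcal G$ is the convex hull of a closed set $L\subset\mathbb S^1$ with at least two points (see §4.2). We call the components of $\mathbb S^1\setminus L$ *gaps* and denote their lengths by $2\alpha_j\in(0,2\pi)$. Then
$$\operatorname{Per}(\mathcal G)=|L|+2\sum_j\sin\alpha_j\in(0,2\pi],$$
where the perimeter of a segment is twice its length.

**Theorem C.** *Every entire minimal graph $\Sigma\subset\mathrm{Nil}_3(\tau)$ satisfies*
$$\lim_{R\to\infty}\frac{\operatorname{area}B^\Sigma_R}{R^3}=\frac\tau3\operatorname{Per}(\mathcal G)>0$$
*and*
$$\lim_{R\to\infty}\frac{\operatorname{area}(\Sigma\cap(D_R\times\mathbb R))}{R^3}=\frac\tau3\Big(|L|+4\sum_j\tan\frac{\alpha_j}2\Big).$$
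*The limit of $R^{-3}\operatorname{area}(\Sigma\cap B_R)$ also exists. It depends only on $L$ and $\tau$, and lies between these two numbers.*

For $u=0$ the intrinsic limit is $2\pi\tau/3$, and for $u=\tau x_1x_2$ it is $4\tau/3$. The proof also identifies the unique tangent cone of $\Sigma$ at infinity (Proposition 4.2).

We use the following consequence of [Da] and [MR], explained in the proof of [MN, Theorem 2].

**Sister correspondence.** Complete graphs of constant mean curvature $H$ in $\mathbb E(\kappa,\tau)$, with $4H^2+\kappa\le0$, correspond isometrically to complete minimal graphs in $\mathbb E(\kappa+4H^2,\sqrt{H^2+\tau^2})$. The angle function $\nu=1/W$ is preserved.

Complete minimal graphs in Heisenberg space are entire [DH]. So Theorem C also shows that, if $4H^2+\kappa=0$ and $(H,\tau)\ne(0,0)$, every complete graph of mean curvature $H$ satisfies
$$\lim_{R\to\infty}R^{-3}\operatorname{area}B_R^\Sigma\in\big(0,\tfrac{2\pi}3\sqrt{H^2+\tau^2}\,\big].$$

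## 2. Proof of Theorem A

Rescale so that $\kappa=-1$, and put $b=\sqrt{1+4\tau^2}$. In geodesic polar coordinates $(\rho,\theta)$ about the origin $o$,
$$\omega=-2\tau(\cosh\rho-1)\,d\theta,\qquad d\omega=-2\tau\,dA,\qquad |Z|=2\tau\tanh(\rho/2)\le2\tau .$$
The ambient gradients of $\rho$ and $z$ are orthogonal, with norms $1$ and $\sqrt{1+|Z|^2}\le b$. Thus $\sqrt{\rho^2+z^2/b^2}$ is 1-Lipschitz. Also, each surface $\{\theta=\text{const}\}$ has metric $d\rho^2+dz^2$. These two facts give
$$\{\rho^2+z^2<R^2\}\subset B_R\subset\{\rho^2+z^2/b^2<R^2\}.\tag{2.1}$$

### 2.1 The upper bound

We use a truncation argument as in [MN, Lemma 4], which follows Elbert and Rosenberg. The gain comes from truncating at a variable height. Put
$$h=b\sqrt R\,(R+1-\rho)_+ .$$
For $\rho\le R$ we have $R^2-\rho^2\le2R(R-\rho)\le R(R+1-\rho)^2$. Hence (2.1) gives
$$\operatorname{area}(\Sigma\cap B_R)\le\int_{\{|u|<h\}}W.$$
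Note also that $\int|\nabla h|=b\sqrt R\,\operatorname{area}D_{R+1}$.

The field $X=G/W$ is divergence free and $|X|<1$. By Cauchy–Schwarz,
$$W=\langle X,\nabla u\rangle+\frac{1+\langle G,Z\rangle}{W}\le\langle X,\nabla u\rangle+b.\tag{2.2}$$

*Case (i).* For $\varepsilon>0$, the Lipschitz function
$$\varphi=\operatorname{sgn}(u)\min\{(|u|-\varepsilon)_+,h\}$$
has compact support in $\Omega$, so $\int\langle X,\nabla\varphi\rangle=0$. Its gradient equals $\nabla u$ on $E_\varepsilon=\{\varepsilon<|u|<\varepsilon+h\}$, and has norm at most $|\nabla h|$ almost everywhere else. By (2.2),
$$\int_{E_\varepsilon}W\le b\operatorname{area}(\{u\ne0\}\cap D_{R+1})+\int|\nabla h|.$$
Almost everywhere on $\{u=0\}$ we have $\nabla u=0$, and so $W\le b$. Letting $\varepsilon\to0$ and using Fatou's lemma, we obtain
$$\operatorname{area}(\Sigma\cap B_R)\le b(1+\sqrt R)\operatorname{area}D_{R+1}=O(\sqrt R\,e^R).$$

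*Case (ii).* Put
$$\varphi=\max\{-h,\min\{u,h\}\},\qquad \eta_\varepsilon=\min\{1,(\varepsilon^{-1}\operatorname{dist}(\cdot,\partial\Omega)-1)_+\}.$$
Testing $\operatorname{div}X=0$ with $\eta_\varepsilon\varphi$ and using (2.2) gives
$$\int_{\{|u|<h\}}\eta_\varepsilon W\le b\operatorname{area}D_{R+1}+\int|\nabla h|+\frac1\varepsilon\int_{\{\operatorname{dist}(\cdot,\partial\Omega)<2\varepsilon\}}h .$$
Since $\partial\Omega$ is piecewise regular, the upper limit of the last term as $\varepsilon\to0$ is at most
$$4\int_{\partial\Omega}h=4b\sqrt R\int_0^{R+1}\operatorname{length}(\partial\Omega\cap D_s)\,ds.$$
By (ii), this is $O(\sqrt R\,e^R)$. This proves part 1.

### 2.2 A barrier

We use the well-known translation-invariant minimal graphs over half-planes (see [DP] for barriers of this kind). We need a bound that is uniform in the position of the half-plane. Set
$$\phi(\sigma)=\int_\sigma^\infty\frac{\sqrt{1+4\tau^2\tanh^2t}}{\sinh t}\,dt\qquad(\sigma>0).$$
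This function is positive and decreasing, and $\phi(0^+)=\infty$.

**Lemma 2.1.** *Let $P\subset\mathbb H^2$ be an open half-plane and $\sigma=\operatorname{dist}(\cdot,\partial P)$. Let $u\in C^2(D_n)\cap C(\overline{D_n})$ define a minimal graph. If $|u-M|\le m$ on $P\cap\partial D_n$, then*
$$|u-M|\le m+\phi(\sigma)+8\pi\tau\quad\text{on }P\cap D_n .$$

*Proof.* Take positively oriented Fermi coordinates with metric $d\sigma^2+\cosh^2\sigma\,ds^2$ and $P=\{\sigma>0\}$. The form $\beta=-2\tau\sinh\sigma\,ds$ satisfies $d\beta=d\omega$. So $\beta-\omega=d\zeta$ for a function $\zeta$ on $\mathbb H^2$ with $\zeta(o)=0$.

Join $o$ to a point $x$ by three geodesic segments, passing through the orthogonal projections of $o$ and $x$ to $\partial P$. The form $\beta$ vanishes along this path, and $\omega$ vanishes along geodesics through $o$. By Stokes' theorem, the integral of $\omega$ along each of the last two segments is $\pm2\tau$ times the area of a geodesic triangle. Hence $|\zeta|\le4\pi\tau$.

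For the functions $\zeta\pm\phi(\sigma)$ on $P$, the field $G$ is dual to $\pm\phi'\,d\sigma+\beta$, and $W=|\phi'|\cosh\sigma$. So the $\sigma$-component of $G/W$ is $\mp1/\cosh\sigma$, and its $s$-component is independent of $s$. Both functions therefore define minimal graphs. The comparison principle gives
$$-m-4\pi\tau+\zeta-\phi\le u-M\le m+4\pi\tau+\zeta+\phi ,$$
and the lemma follows. ∎

### 2.3 Optimality

We use two standard facts about minimal graphs in $\mathbb E(-1,\tau)$, proved for general Killing submersions in [DMN, §§3–4]. The Dirichlet problem on a geodesic disk with continuous data has a unique solution. A locally uniformly bounded sequence of solutions has a subsequence converging smoothly on compact sets.

Let $P(\theta_0,\ell)$ be the half-plane not containing $o$ whose boundary meets the ray $\theta=\theta_0$ orthogonally at $\rho=\ell$. The angle of parallelism is $2\arctan e^{-\ell}$, so
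$$P(\theta_0,\ell)\subset\{|\theta-\theta_0|<2e^{-\ell}\}.\tag{2.3}$$

For $k\geq1$, choose $R_k\ge k+10$ with $F(R_k)\le4^{-k}\sqrt{R_k}\,e^{R_k}$. Put
$$\ell_k=R_k-3,\qquad M_k=\sqrt{R_k}+\phi(1)+8\pi\tau .$$
Inside $(2^{-k},2^{1-k})$, choose disjoint closed intervals of length $4e^{-\ell_k}$ with midpoints $\theta_{k,0}<\dots<\theta_{k,N_k}$. We can take $N_k\ge c\,2^{-k}e^{R_k}$, with $c>0$ an absolute constant.

Let $f_k$ be a smooth odd function of $\theta\in[-\pi,\pi]$, supported in $2^{-k}<|\theta|<2^{1-k}$ and equal to $(-1)^jM_k$ on the $j$-th interval. Let $u_n$ solve the Dirichlet problem on $D_n$ with data $\sum_{k\le n}f_k$. The map $(\rho,\theta,z)\mapsto(\rho,-\theta,-z)$ is an isometry, so $u_n$ is odd in $\theta$ by uniqueness.

Fix $\ell>0$, and let $P'\supset D_\ell$ be the half-plane opposite to $P(0,\ell)$. For large $n$, the arc $P'\cap\partial D_n$ avoids a fixed neighbourhood of $\theta=0$. The boundary data on this arc are therefore bounded independently of $n$. By Lemma 2.1, the sequence $(u_n)$ is locally uniformly bounded in $D_\ell$. Since $\ell$ is arbitrary, a subsequence converges to an entire solution $u$, which is odd in $\theta$.

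Now apply Lemma 2.1 to $u_n$ on $P(\theta_{k,j},\ell_k)$. By (2.3), for $n\ge k$ we may take $M=(-1)^jM_k$ and $m=0$. In the limit,
$$(-1)^ju(\rho,\theta_{k,j})\ge\sqrt{R_k}\qquad\text{for }\rho\ge R_k-2.\tag{2.4}$$
By (2.1), the graph over
$$E_k=\{R_k-2<\rho<R_k-1,\ \ 0<\theta<\pi,\ \ |u|<\sqrt{R_k}\}$$
lies in $B_{R_k}$. By (2.4), on each upper semicircle of this annulus $u$ crosses $[-\sqrt{R_k},\sqrt{R_k}]$ at least $N_k$ times. Since $|\nabla u|\le|G|+2\tau\le bW$,
$$\int_{E_k}W\ge\frac1b\iint_{E_k}|u_\theta|\,d\theta\,d\rho\ge\frac{2N_k\sqrt{R_k}}b\ge\frac{2c}b\,2^kF(R_k).$$
This proves part 2 for the entire graph of $u$. It also proves it for the restriction of $u$ to the half-plane $0<\theta<\pi$, which has zero boundary values. ∎

## 3. Proof of Theorem B

By the sister correspondence and rescaling, we may assume $H=0$ and $\kappa=-1$. Let $N$ be the upward unit normal, $A$ the shape operator and $K$ the Gauss curvature. Write $\partial_z=T+\nu N$ with $T$ tangent. In this section $J$ is the rotation by $\pi/2$ in $T\Sigma$.

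The structure equations [Da] are
$$\nabla_VT=\nu(A-\tau J)V,\qquad\nabla\nu=-(A+\tau J)T,\qquad|T|^2=1-\nu^2,\tag{3.1}$$
$$K=\det(A+\tau J)-b^2\nu^2,\tag{3.2}$$
where $b^2=1+4\tau^2$ and $\det(A+\tau J)=\det A+\tau^2$. The Jacobi equation $\Delta\nu+(|A|^2+\operatorname{Ric}(N))\nu=0$ takes the form
$$\Delta\nu=(2K+1+b^2\nu^2)\nu.\tag{3.3}$$

**Lemma 3.1.** *There is $C=C(\tau)$ such that $|\nabla\nu|\le C\nu$ and $|K|\le C\nu$ on $\Sigma$.*

*Proof.* Since $\nu>0$ is a Jacobi function, $\Sigma$ is stable. It is also complete, so the curvature estimate for stable surfaces [RST] gives $|A|\le C$.

Near each point, $\Sigma$ is therefore a graph in normal coordinates over a tangent disk of uniform radius. Elliptic regularity gives uniform bounds on all derivatives of these graphs. Regard (3.3) as a linear equation for $\nu$ in these charts. The Harnack inequality and the interior gradient estimate give $|\nabla\nu|\le C\nu$.

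Every endomorphism $M$ of a Euclidean plane satisfies $|\det M|\,|T|\le\|M\|\,|MT|$. Taking $M=A+\tau J$ and using (3.1), we get
$$|\det(A+\tau J)|\sqrt{1-\nu^2}\le C\nu .$$
By (3.2), $|K|\le C\nu$ where $\nu\le1/2$. Where $\nu\geq1/2$, the same bound holds because $K$ is bounded. ∎

**The area bound.** The projection $\Sigma\to\mathbb H^2$ is injective and 1-Lipschitz, with Jacobian $\nu$. Hence
$$\int_{B_s^\Sigma}|K|\le C\int_{B^\Sigma_s}\nu\le2\pi C(\cosh s-1).\tag{3.4}$$

We now use a classical argument going back to Fiala. In geodesic polar coordinates on $\Sigma$, the area density $j$ satisfies $j''=-Kj$, $j(0)=0$ and $j'(0)=1$. Before the cut locus it is positive, so
$$j(r,\theta)\le r+\int_0^r(r-s)\,|K|\,j(s,\theta)\,ds .$$
Integrating over the points with $r<R$ before the cut locus gives
$$\operatorname{area}B_R^\Sigma\le\pi R^2+\int_0^R(R-s)\Big(\int_{B_s^\Sigma}|K|\Big)ds.\tag{3.5}$$
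Since $\int_0^R(R-s)e^s\,ds\le e^R$, (3.4) and (3.5) give $\operatorname{area}B_R^\Sigma\le C'e^R$.

On the graph $u=0$, radial lines are horizontal. So the intrinsic ball about the origin covers $D_R$ and has area at least $2\pi(\cosh R-1)$. This graph and its sisters attain the order.

**Total curvature.** By [MN, Proposition 3], a complete graph of subcritical constant mean curvature is an ideal Scherk graph if and only if its domain has finite area, that is, $\int_\Sigma\nu<\infty$. In that case Lemma 3.1 gives $\int_\Sigma|K|<\infty$.

For the converse, (3.1), (3.2) and $A^2=-(\det A)I$ give
$$\operatorname{div}(JT)=2\tau\nu,\qquad|\nabla\nu|^2=-(K+b^2\nu^2)(1-\nu^2)-2\tau\langle\nabla\nu,JT\rangle .$$
Together with (3.3), these identities yield
$$\Delta\log(1+\nu)=K+\frac{\nu+b^2\nu^2}{1+\nu}+\frac{2\tau\langle\nabla\nu,JT\rangle}{(1+\nu)^2}=K+\nu+2\tau\operatorname{div}\Big(\frac{\nu JT}{1+\nu}\Big).$$
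Thus $\nu=\operatorname{div}Y-K$, where $Y=(\nabla\nu-2\tau\nu JT)/(1+\nu)$ satisfies $|Y|\le C\nu$.

Suppose $\int_\Sigma|K|<\infty$. By (3.5), the area growth is at most quadratic. We may therefore integrate by parts against $e^{-\varepsilon r}$, where $r$ is the intrinsic distance to a fixed point. This gives
$$(1-C\varepsilon)\int_\Sigma\nu e^{-\varepsilon r}\le\int_\Sigma|K|.$$
Letting $\varepsilon\to0$ shows that $\int_\Sigma\nu<\infty$. ∎

## 4. Proof of Theorem C

Identify $\Sigma$ with $(\mathbb R^2,g)$, and let $d$ be its distance function. Gradients and norms in this section are Euclidean. Note that $d(x,y)\ge|x-y|$. The limits in the theorem do not depend on the centres of the balls, so we centre intrinsic balls at $0$.

### 4.1 The dual graph and a distance estimate

We use the Calabi–Lee duality, as in [MN, Ma1, Ma2]. Since $\operatorname{div}(G/W)=0$, there is a function $v$ with $\nabla v=JG/W$. Then
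$$W=(1-|\nabla v|^2)^{-1/2},\qquad J\nabla u+\tau x=W\nabla v,\qquad g=W^2(|dx|^2-dv^2).\tag{4.1}$$
Taking the divergence of the second identity gives
$$\operatorname{div}(W\nabla v)=W\Delta v+W^3D^2v(\nabla v,\nabla v)=2\tau.\tag{4.2}$$
So $v$ defines an entire spacelike graph of constant mean curvature $\tau>0$ in Minkowski space. By Cheng–Yau [CY] and Treibergs [Tr], every such function is **convex** (see also [Ma2, §2.2]).

Convexity and (4.2) give $0\le D^2v\le2\tau I$. Next, multiply (4.2) by $|\nabla v|^2$. Using $|\nabla v|^2\Delta v\ge D^2v(\nabla v,\nabla v)$ and $1+W^2|\nabla v|^2=W^2$, we obtain
$$\langle\nabla W,\nabla v\rangle=W^3D^2v(\nabla v,\nabla v)\le2\tau|\nabla v|^2.\tag{4.3}$$

The key observation is that $G\perp\nabla v$. Consequently, *the $g$-length of a gradient line of $v$ equals its Euclidean length*.

To bound that length we use a theorem of Daniilidis, Ley and Sabourau [DLS, Theorem 1.3]. A curve $\gamma$ is *self-contracted* if, for every $T$, the function $t\mapsto|\gamma(t)-\gamma(T)|$ is nonincreasing for $t\le T$. The theorem states that a bounded continuous self-contracted plane curve has length at most $8\pi+2$ times the distance between its endpoints.

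**Lemma 4.1.** *For each $M\geq1$ there is $C=C(M,\tau)$ such that, if $W(q)\le M$, then for all $x\in\mathbb R^2$,*
$$d(x,q)\le C|x-q|,\qquad W(x)\le C(1+|x-q|).$$

The second inequality and the idea of normalising by a boost are due to Manzano [Ma2]. The argument below proves both inequalities.

*Proof.* First suppose $\nabla v(q)=0$, so that $q$ minimises $v$. Let $\gamma'=-\nabla v(\gamma)$ with $\gamma(0)=x$. If $v(y)\le v(\gamma(T))$, convexity gives, for $t\le T$,
$$\tfrac12\tfrac d{dt}|\gamma-y|^2=\langle\nabla v(\gamma),y-\gamma\rangle\le v(y)-v(\gamma)\le0 .$$
Taking $y=\gamma(T)$ shows that $\gamma$ is self-contracted. Taking $y=q$ shows that $|\gamma-q|\le|x-q|$. So $\gamma$ has length at most $(16\pi+4)|x-q|$ and converges to a critical point $q'$ of $v$.

By convexity, $\nabla v=0$ on the segment $[q,q']$, and hence $G=0$ there. It follows that $d(x,q)\le(16\pi+5)|x-q|$.

By (4.3), $W-2\tau v$ is nondecreasing along $\gamma$. Therefore
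$$W(x)\le1+2\tau(v(x)-v(q))\le1+2\tau|x-q|.$$

In general, apply the Lorentz boost taking the unit normal $W(\nabla v,1)$ at $q$ to $(0,0,1)$. Its rapidity $\beta\geq0$ satisfies $\cosh\beta=W(q)$, so $e^\beta\le2M$. Every timelike line meets the graph of $v$ exactly once, and transversally. Hence the image is again an entire spacelike graph satisfying (4.2), now with a critical point at the image of $q$.

The boost preserves $|dx|^2-dv^2$. It multiplies $W$, the time component of the normal, by a factor in $[e^{-\beta},e^\beta]$. By (4.1), it changes $d$ by a factor in the same interval. Since $v$ is 1-Lipschitz, it increases $|x-q|$ by a factor at most $e^\beta$. The general case therefore follows from the first. ∎

### 4.2 The blow-down

Put
$$v_R(x)=\frac{v(Rx)}R,\qquad u_R(x)=\frac{u(Rx)}{R^2},\qquad W_R(x)=\frac{W(Rx)}R .$$
We recall some convex analysis [Ro, §§13, 23, 24]. The set $\mathcal G=\overline{\nabla v(\mathbb R^2)}$ is convex, and $v_R$ converges locally uniformly to its support function $V(x)=\max_{p\in\mathcal G}\langle p,x\rangle$. Moreover, as $R\to\infty$,
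$$x_R\to x\quad\Longrightarrow\quad\text{every cluster point of }\nabla v_R(x_R)\text{ lies in the subdifferential }\partial V(x).\tag{4.4}$$

By (4.1), $J\nabla u_R+\tau x=W_R\nabla v_R$. Lemma 4.1 then shows that $W_R$ and $\nabla u_R$ are locally uniformly bounded for $R\geq1$. Thus every sequence $R\to\infty$ has a subsequence along which $u_R\to U$ locally uniformly and $W_R\rightharpoonup w\ge0$ weakly-$*$ in $L^\infty_{\rm loc}$. Here $U$ is locally Lipschitz and $U(0)=0$.

By (4.4), $\nabla v_R\to\nabla V$ boundedly and almost everywhere. Hence
$$J\nabla U+\tau x=w\nabla V\quad\text{a.e.}\tag{4.5}$$

Let $L=\mathcal G\cap\mathbb S^1$. It is known [Tr, CT] that $\mathcal G=\operatorname{conv}L$ and that $L$ has at least two points. Here is a short proof.

Suppose $V$ is differentiable at $x$ and $|\nabla V(x)|<1$. By (4.4), for some $\eta>0$, $W$ is uniformly bounded on the disks with centre $Rx$ and radius $\eta R$, for large $R$. Integrating (4.2) over these disks gives $2\tau\pi\eta^2R^2=O(R)$, which is impossible. So $\nabla V\in L$ wherever it exists. Since $V(x)=\langle\nabla V(x),x\rangle$ at those points, $V$ is the support function of $L$, and $\mathcal G=\operatorname{conv}L$. If $L=\{\xi\}$, the divergence of (4.5) gives $\partial_\xi w=2\tau$ on all of $\mathbb R^2$, contradicting $w\ge0$.

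Let $\widehat L=\{t\xi:t\ge0,\ \xi\in L\}$. For a gap with midpoint $m\in\mathbb S^1$, and either endpoint $\xi$ of that gap, let
$$S(m,\xi)=\{sm+t\xi:\ s,t>0\}.$$
These open sectors and $\widehat L$ are pairwise disjoint. They cover the plane except for countably many rays.

**Proposition 4.2.** *As $R\to\infty$, $u_R\to U$ locally uniformly and $W_R\rightharpoonup w$ weakly-$*$, where*
$$U=0,\quad w=\tau|x|\qquad\text{a.e. on }\widehat L,$$
$$U(sm+t\xi)=\tau st\det(m,\xi),\quad w(sm+t\xi)=2\tau t\qquad\text{on }S(m,\xi).$$

The graphs of these functions $U$ are among the sub-Riemannian area-minimising cones of Nicolussi Golo and Ritoré [NR].

*Proof.* It suffices to identify every subsequential limit.

On $\widehat L$ we have $V=|x|$, while $V\le|x|$ everywhere. So $\nabla V=x/|x|$ a.e. on $\widehat L$, and (4.5) gives $\langle\nabla U,x\rangle=0$ a.e. there. By Fubini's theorem and $U(0)=0$, we get $U=0$ a.e. on $\widehat L$. Hence $\nabla U=0$ a.e. on $\widehat L$, and (4.5) gives $w=\tau|x|$ there.

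Now consider a gap of length $2\alpha$. Rotate so that $m=(1,0)$ and the endpoints are $\xi_\pm=(\cos\alpha,\pm\sin\alpha)$. On the cone over the gap,
$$V(x)=x_1\cos\alpha+|x_2|\sin\alpha.\tag{4.6}$$
On $S(m,\xi_\pm)$, the second component of (4.5) reads
$$\partial_1U+\tau x_2=\pm w\sin\alpha.\tag{4.7}$$
Integrate this along horizontal segments and let $x_2\to0^\pm$. Since $w\geq0$, the function $U(\cdot,0)$ is both nondecreasing and nonincreasing on $(0,\infty)$. So $U(sm)=0$ for $s\ge0$.

On $S(m,\xi)$, the scalar product of (4.5) with $J\xi$ gives $\partial_tU(sm+t\xi)=\tau s\det(m,\xi)$. This determines $U$, and (4.7) then gives $w=2\tau t$. ∎

### 4.3 Asymptotics of the intrinsic distance

We first show that one can travel along the bisector of a gap at asymptotically unit cost.

**Lemma 4.3.** *Let $m$ be the midpoint of a gap. There is a curve $q(r)$, defined for large $r$, along which $W$ is bounded and*
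$$q(r)=rm+o(r),\qquad d(0,q(r))\le r+o(r).$$

*Proof.* Use the coordinates of (4.6). By (4.4), for each small $\varepsilon>0$,
$$\partial_2v(r,\pm\varepsilon r)\to\pm\sin\alpha\qquad(r\to\infty).$$
So the nondecreasing function $\partial_2v(r,\cdot)$ has zeros for large $r$, and all of them are $o(r)$. Let $q(r)=(r,\psi(r))$ be any choice of such zeros.

We have $\partial V(m)=\{\cos\alpha\}\times[-\sin\alpha,\sin\alpha]$. Thus (4.4) shows that $\partial_1v\to\cos\alpha$ uniformly on the unit disks centred at $q(r)$. In particular $W(q(r))\to1/\sin\alpha$. By Lemma 4.1, $W$ is uniformly bounded on these disks.

Since $D^2v$ is bounded, (4.2) is uniformly elliptic on these disks, with uniformly Lipschitz coefficients. Schauder estimates bound $v-v(q(r))$ in $C^{2,1/2}$ on the concentric disks of radius $1/2$. Interpolating with the uniform convergence of $\partial_1v$ to a constant, we get
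$$\partial_{11}v(q(r))\to0,\qquad\partial_{12}v(q(r))\to0 .$$
Equation (4.2) now gives $\partial_{22}v(q(r))\to2\tau\sin\alpha>0$.

Hence the zero $\psi(r)$ is unique for large $r$. By the implicit function theorem, $\psi$ is smooth and $\psi'=-\partial_{12}v/\partial_{22}v\to0$. Along $q$ we have $G=-WJ\nabla v=(0,-W\partial_1v)$, so
$$g(q',q')=1+\psi'^2+W^2(\partial_1v)^2\psi'^2\to1 .$$
Integrating in $r$ proves the distance bound. ∎

Define $\delta(x)=|x|$ on $\widehat L$, and $\delta(sm+t\xi)=s+t$ on each $S(m,\xi)$.

**Proposition 4.4.** *Wherever $\delta$ is defined, $R^{-1}d(0,Rx)\to\delta(x)$ as $R\to\infty$.*

*Proof. Upper bound.* Write $x=x_0+t\xi$, where $x_0=0$ if $x\in\widehat L$ and $x_0=sm$ if $x\in S(m,\xi)$. Put $\gamma(\sigma)=x-\sigma\xi$ for $0\le\sigma\le t$. Then $\xi\in\partial V(\gamma(\sigma))$.

Let $\gamma_R'=-\nabla v_R(\gamma_R)$ with $\gamma_R(0)=x$. On $[0,t]$ all these curves stay in a fixed disk $D$. By convexity of $v_R$ and $V$,
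$$\begin{aligned}\tfrac12\tfrac d{d\sigma}|\gamma_R-\gamma|^2&=\langle\nabla v_R(\gamma_R),\gamma-\gamma_R\rangle+\langle\xi,\gamma_R-\gamma\rangle\\&\le v_R(\gamma)-v_R(\gamma_R)+V(\gamma_R)-V(\gamma)\\&\le2\sup_D|v_R-V|.\end{aligned}$$
Thus $y_R:=R\gamma_R(t)=Rx_0+o(R)$. The curve $R\gamma_R$ is a gradient line of $v$ of Euclidean length at most $Rt$, so $d(Rx,y_R)\le Rt$.

If $x_0=0$, Lemma 4.1 with $q=0$ gives $d(0,y_R)=o(R)$. If $x_0=sm$, Lemma 4.3 and Lemma 4.1 with $q=q(Rs)$ give $d(0,y_R)\le Rs+o(R)$. In both cases, $d(0,Rx)\le R\delta(x)+o(R)$.

*Lower bound.* On $\widehat L$ this follows from $d(0,Rx)\ge R|x|$. So let $x=sm+t\xi\in S(m,\xi)$, and put $\ell_R=R^{-1}d(0,Rx)$.

Choose $c_R:[0,1]\to\mathbb R^2$ so that $Rc_R$ is a minimising $g$-geodesic of constant speed from $Rx$ to $0$. The formula $g=|dx|^2+\langle G,dx\rangle^2$ gives
$$|c_R'|\le\ell_R,\qquad\big|(u_R\circ c_R)'+\langle Z(c_R),c_R'\rangle\big|\le\ell_R/R .$$
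Take a sequence along which $\ell_R\to\ell:=\liminf\ell_R$, $c_R\to c$ uniformly, and $c_R'\rightharpoonup c'$ weakly-$*$. The curve $c$ joins $x$ to $0$ and has Euclidean length at most $\ell$. It satisfies
$$(U\circ c)'+\langle Z(c),c'\rangle=0\quad\text{a.e.}$$

In $S(m,\xi)$ the function $U$ is smooth, and (4.5) gives $\nabla U+Z=-wJ\xi$ with $w>0$. So $c'$ is parallel to $\xi$ until $c$ first leaves this sector. It must therefore leave at the point $sm$. Consequently $\ell\ge|x-sm|+|sm|=t+s$. ∎

### 4.4 The three limits

A change of variables gives
$$R^{-3}\operatorname{area}B_R^\Sigma=\int_{\{x:\ d(0,Rx)<R\}}W_R\,dx .$$
The domains of integration lie in $D_1$, and $\{\delta=1\}$ has measure zero. By Proposition 4.4, their indicator functions converge in $L^1$ to that of $\{\delta<1\}$. The functions $W_R$ are uniformly bounded on $D_1$ and converge weakly-$*$ to $w$. So the limit is $\int_{\{\delta<1\}}w$.

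The cone $\widehat L$ contributes $|L|\int_0^1\tau r^2\,dr=\tau|L|/3$. Each of the two sectors of a gap of length $2\alpha$ contributes
$$\iint_{s,t>0,\ s+t<1}2\tau t\,\sin\alpha\,ds\,dt=\frac\tau3\sin\alpha .$$
The total is $\frac\tau3\operatorname{Per}(\mathcal G)$. It is positive because $L$ has at least two points.

In the same way, the cylindrical limit is $\int_{D_1}w$. The cone $\widehat L$ again contributes $\tau|L|/3$. In polar coordinates measured from $m$ we have $t=r\sin\theta/\sin\alpha$, so each sector contributes
$$\int_0^1\!\!\int_0^\alpha\frac{2\tau r^2\sin\theta}{\sin\alpha}\,d\theta\,dr=\frac{2\tau}3\tan\frac\alpha2 .$$
This gives the second formula.

Finally, the rescaled ambient distance $R^{-1}\operatorname{dist}(0,(Rx,R^2z))$ converges locally uniformly to the Carnot–Carathéodory distance $d_{CC}(x,z)$ from the origin [Pa]. The function $x\mapsto d_{CC}(x,U(x))$ is homogeneous of degree one, so its unit level set has measure zero. The same argument gives
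$$\lim_{R\to\infty}R^{-3}\operatorname{area}(\Sigma\cap B_R)=\int_{\{d_{CC}(x,U(x))<1\}}w\,dx ,$$
which depends only on $L$ and $\tau$. After a vertical translation we may assume $u(0)=0$. Then $B_R^\Sigma\subset\Sigma\cap B_R\subset\Sigma\cap(D_R\times\mathbb R)$, so this limit lies between the other two. ∎
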